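\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\newcommand\Z{{\mathbb Z}}
\newcommand\hG{\widehat{\Gamma}}
\newcommand\hd{\hat d}
\newcommand\spell{\operatorname{sp}}

\begin{document}

\title[Biautomaticity of Relatively Hyperbolic Groups]{Biautomaticity of Relatively Hyperbolic Groups and Their Central Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Geometrically finite hyperbolic groups are biautomatic \cite{E}, and so are central
extensions of word hyperbolic groups \cite{NR}. Rebbechi's thesis \cite{Re} extends
these results by two theorems, of which we give short proofs.

\begin{Theorem}\label{one}
Let $G$ be a geometrically finite group of isometries of real hyperbolic space, and let
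$A$ be a finitely generated abelian group. If a class in $H^2(G;A)$ vanishes on every
parabolic subgroup, then the central extension it defines is biautomatic.
\end{Theorem}

\begin{Theorem}\label{two}
Suppose that a finitely generated group $G$ is hyperbolic relative to biautomatic
subgroups $H_1,\dots,H_n$, with bounded coset penetration. Then $G$ is biautomatic.
\end{Theorem}

The thesis also assumes that the $H_i$ have prefix-closed normal forms, which we do not
need. It conjectures a common generalization of the two theorems, and our argument
proves that as well.

\begin{Theorem}\label{three}
Let $G$ be as in Theorem \ref{two}, and let $E$ be a central extension of $G$ by a
finitely generated abelian group. If the extension splits over each $H_i$, then $E$ is
biautomatic.
\end{Theorem}

\section{Introduction}

Two sections prepare the ground.
\begin{itemize}
\item Section 2 recalls biautomatic structures and gives a test for regularity.
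\item Section 3 recalls bounded coset penetration and proves two known consequences of
the definition.
\end{itemize}

The difficulty in Theorem \ref{two} is to make paths fellow travel
\emph{synchronously}. Rebbechi \cite{Re} does this with geodesics in a locally finite
graph. To control them he builds a cusped complex and proves it hyperbolic through a
weighted isoperimetric inequality. Antol\'in and Ciobanu \cite{AC} also use geodesics,
for a specially constructed generating set. They assume that the structures on the $H_i$
are geodesic, and obtain a geodesic structure on $G$. Geodesics in the relative Cayley
graph are easier to handle. Ji and Ramsey \cite{JR} build combings from them, and
Dussaule \cite[Theorem 4.2]{D} encodes them by an automaton over an infinite alphabet.
The closest work to ours is that of Holt and Rees \cite[Proposition 3.7]{HR}. They show
that, for suitable geodesic structures on the $H_i$, relative geodesics give an
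\emph{asynchronous} biautomatic structure.

We show that one selection rule makes relative geodesics synchronous. The proof, in
Section 4, has three steps.
\begin{enumerate}
\item Spell out each relative geodesic, using a normal form for each long edge and a
single letter for every other edge. Among the relative geodesics from $1$ to $g$, keep
those with the shortest spelling.
\item Splice two geodesics at one coset. This shows that the length of that spelling
changes boundedly when $g$ is multiplied by a generator on either side. Synchronous
fellow traveling follows.
\item Prove regularity by Cannon's cone type argument \cite{C}, applied as in \cite{NS}
to the shortest prefix that violates the rule.
\end{enumerate}
The rule in step 1 and the estimate in step 2 are, to our knowledge, new. The whole
argument takes place in the relative Cayley graph. It needs no cusped space,
isoperimetric inequality, groupoid or geodesic normal form.

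Central extensions come second, because they reuse this language.
\begin{enumerate}
\item Section 5 defines a section $G\to E$ by minimization. This device is due to
Neumann and Reeves \cite{NR}, and was carried to the relative setting in \cite{Re}. We
justify it by local geodesics in place of an isoperimetric inequality.
\item Section 6 lifts the language along the section and appends words in the kernel,
again as in \cite{NR}. Regularity comes from refining the cone types of Section 4. This
replaces the height functions, the auxiliary language and the regular cocycles of
\cite{Re}.
\end{enumerate}
Theorems \ref{two} and \ref{three} are proved from the definitions and from textbook
facts about automata and hyperbolic spaces. Theorem \ref{one} then follows because
geometrically finite groups are relatively hyperbolic.

\part{Relatively Hyperbolic Groups}

\section{A Review of Biautomatic Groups}

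We write $\ell(w)$ for the length of a word $w$ and $\bar w$ for its value in the group.
A word and a starting point determine a path, which advances by one letter per unit of
time and then stays at its endpoint. Two paths \emph{$K$-fellow travel} if they are
within distance $K$ at every time.

\begin{definition}
A \emph{biautomatic structure} on a group is a regular language $L$ over a finite
alphabet, mapping finite-to-one onto the group, with the following property. For each
$R$ there is a $K$ such that two paths labelled by words of $L$ will $K$-fellow travel
whenever their initial points are within $R$ and their terminal points are within $R$.
\end{definition}

The choice of word metric does not matter. By moving the endpoints one step at a time,
it suffices to check $R=1$.

A biautomatic group $H$ has a biautomatic structure with exactly one word $\nu(h)$ for
each $h\in H$ \cite[Theorem 2.5.1]{E}. The following property of it is standard.

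\begin{lemma}\label{difference}
For $a,a'\in H$, the function $h\mapsto\ell(\nu(aha'))-\ell(\nu(h))$ takes finitely
many values, and $\nu$ maps each of its level sets to a regular language.
\end{lemma}

\begin{proof}
By fellow traveling, a finite automaton that tracks word differences accepts exactly the
pairs $(\nu(h),\nu(aha'))$, read synchronously with the shorter word padded. If one word
overhung the other by more than the number of states, we could delete a loop from the
overhang and get a second word for the same element. So the overhang is bounded, and a
finite automaton can measure it. Now project to the first coordinate.
\end{proof}

Our languages will be defined over infinite alphabets and then spelled out. The
\emph{cone} of a word $u$ with respect to a language $P$ is the set $\{v: uv\in P\}$.

\begin{lemma}\label{test}
Let $\Sigma$ be any set, let $P\subset\Sigma^*$, and let $\spell\colon\Sigma^*\to Y^*$ be
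a homomorphism with $Y$ finite. Suppose that
\begin{enumerate}
\item[(a)] $P$ has finitely many cones;
\item[(b)] $\Sigma$ is partitioned into finitely many classes, each with regular image
under $\spell$, and $P$ is closed under replacing a letter by another in its class.
\end{enumerate}
Then $\spell(P)$ is regular.
\end{lemma}

\begin{proof}
Let $\Sigma_0$ contain one letter from each class. By (a) and the Myhill--Nerode
theorem, $P\cap\Sigma_0^*$ is regular. By (b), $\spell(P)$ is obtained from it by
substituting a regular language for each letter.
\end{proof}

\section{Bounded Coset Penetration}

Let $X$ be a finite alphabet, closed under formal inversion, that generates $G$. Let $d$
be its word metric and put $|g|=d(1,g)$. The \emph{relative Cayley graph} $\hG$ is the
Cayley graph of $G$ over the disjoint union
\[
S=X\sqcup(H_1\setminus\{1\})\sqcup\dots\sqcup(H_n\setminus\{1\}).
\]
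Its metric is $\hd$, and ``geodesic'' always refers to $\hG$. A path $p$ has
$\ell(p)$ edges and runs from $p_-$ to $p_+$. The \emph{size} of an edge $e$ is
$d(e_-,e_+)$.

An edge with its label in $H_i\setminus\{1\}$ \emph{lies in} the coset $e_-H_i$. Cosets
with different indices $i$ count as different, and edges labelled from $X$ lie in no
coset. A path \emph{backtracks} if two of its edges lie in one coset. Two points of a
coset are equal or joined by an edge lying in it, so geodesics do not backtrack. A
\emph{$\lambda$-path} is a path without backtracking whose subpaths $p$ all satisfy
$\ell(p)\le\lambda\hd(p_-,p_+)+\lambda$.

Relative hyperbolicity with bounded coset penetration was defined by Farb \cite{F}. We
use its usual formulation in $\hG$; for the equivalence of the formulations see \cite{O}.
From it we need only that $\hG$ is a hyperbolic space and that the following holds.

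\begin{quote}
(BCP) For each $\lambda$ there is $c\ge1$ with this property. If $p,q$ are
$\lambda$-paths with the same endpoints and $e$ is an edge of $p$ of size greater than
$c$, then $q$ has an edge $f$ in the same coset as $e$, with $d(e_-,f_-)\le c$ and
$d(e_+,f_+)\le c$.
\end{quote}

A closed path of length at most $N$ without backtracking is an $N$-path. Comparing it
with a constant path gives:
\begin{equation}\label{loop}
\text{the edges of such a path have size bounded in terms of $N$.}
\end{equation}

The next lemma is contained in \cite[Theorem 3.23]{O}. We derive it directly from (BCP).

\begin{lemma}\label{close}
For each $\lambda$ there is $c\ge1$ such that the following hold for all $\lambda$-paths
$p,q$ with $d(p_-,q_-)\le1$ and $d(p_+,q_+)\le1$.
\begin{enumerate}
\item The conclusion of {\rm(BCP)} holds.
\item Each vertex $v$ of $p$ is within $d$-distance $c$ of a vertex of $q$.
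\end{enumerate}
\end{lemma}

\begin{proof}
After adding at most one $X$-edge at each end of $q$ and enlarging $\lambda$, we may
assume that the endpoints agree. This proves (1).

By stability of quasi-geodesics \cite[III.H.1.7]{BH}, there is $D=D(\lambda)$ such that
every vertex of $p$ is within $\hd$-distance $D$ of a vertex of $q$. Fix an integer
$N>\lambda(2D+2)$. Let $\alpha$ follow $p$ backwards from $v$ for $N$ edges and then
cross to $q$ in at most $D$ edges. If it reaches $p_-$ while following $p$, it stops
there instead. Define $\beta$ in the same way, going forwards.

Vertices at least $N$ steps apart on $p$ are more than $2D+1$ apart in $\hG$. So the
crossing part of either path is at $\hd$-distance more than $1$ from the other path.
Since $p$ does not backtrack, no coset contains edges of both $\alpha$ and $\beta$. Let
$\gamma$ be a subpath of $q$ or its reverse from $\alpha_+$ to $\beta_+$. Then
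$\ell(\gamma)\le\lambda(2N+2D+1)$.

Now consider all triples $(\alpha,\beta,\gamma)$ in which $\alpha$ and $\beta$ start at
$v$ and have no edges in a common coset, and $\gamma$ is a subpath of $q$ or its reverse
from $\alpha_+$ to $\beta_+$. Choose one of least total length; this length is bounded.
Suppose that an edge $e$ of $\alpha$ and a later edge $f$ of $\alpha\gamma$ lie in one
coset. Then we can take $\alpha$ from $e_-$ directly to $f_+$ within that coset, and if
$f$ is on $\gamma$ we let $\gamma$ start at $f_+$. This gives a shorter triple. The same
applies to $\beta\gamma^{-1}$. Hence the closed path $\alpha\gamma\beta^{-1}$ does not
backtrack, and \eqref{loop} bounds $d(v,\alpha_+)$.
\end{proof}

A \emph{$k$-local geodesic} is a path whose subpaths with at most $k$ edges are geodesic.

\begin{lemma}\label{local}
There are $\lambda\ge2$ and $k\ge2\lambda$ such that every $k$-local geodesic is a
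$\lambda$-path.
\end{lemma}

\begin{proof}
In a hyperbolic space, $k$-local geodesics are uniform quasi-geodesics once $k$ is large
\cite[III.H.1.13]{BH}. This gives $\lambda$, and we then enlarge $k$ to be at least
$2\lambda$. Two edges in one coset would begin and end a subpath whose endpoints are at
$\hd$-distance at most $1$. That subpath would be non-geodesic and have at most
$2\lambda$ edges, which is impossible.
\end{proof}

\begin{notation}
Fix these $\lambda$ and $k$, and the corresponding $c$ from Lemma \ref{close}. Put
$B=\{g\in G:|g|\le c\}$ and $B_i=B\cap H_i$.
\end{notation}

\section{Proof of Theorem 2}

\subsection{Optimal Words}

Choose a biautomatic structure $\nu_i\colon H_i\to Y_i^*$ with unique representatives
for each $i$. Call a letter $s\in S$, or an edge with that label, \emph{short} if
$|s|\le c$ and \emph{long} otherwise. Let $Y$ be the disjoint union of the $Y_i$ and the
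finite set of short letters. Define the \emph{spelling} $\spell\colon S^*\to Y^*$ by
\[
\spell(s)=s\ \text{ if $s$ is short},\qquad
\spell(h)=\nu_i(h)\ \text{ if $h\in H_i$ is long}.
\]
The \emph{duration} of a word $w\in S^*$, or of a path with that label, is
$\tau(w)=\ell(\spell(w))$. Thus $\tau(w)\ge\ell(w)$, with equality if all letters of $w$
are short. There is a constant $K$ with the following property.

\begin{quote}
$(*)$ If edges $e,f$ lie in one coset, with $d(e_-,f_-)\le c$ and $d(e_+,f_+)\le c$, then
$|\tau(e)-\tau(f)|\le K$ and their spellings $K$-fellow travel.
\end{quote}

If both edges are long, this follows from the biautomaticity of $H_i$ and Lemma
\ref{difference}. The remaining pairs are finite in number up to translation.

\begin{definition}
The \emph{cost} of $w\in S^*$ is $\kappa(w)=(\ell(w),\tau(w))\in\Z^2$, where $\Z^2$ is
ordered lexicographically. Let $\mu(g)=(\hd(1,g),T(g))$ be the least cost of a word with
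value $g$. A word $w$, or a path labelled by it, is \emph{optimal} if
$\kappa(w)=\mu(\bar w)$.
\end{definition}

So an optimal word is a geodesic whose duration is least among geodesics with the same
value. Since cost is additive, subwords of optimal words are optimal. Let $P$ be the set
of optimal words. We show that $L=\spell(P)$ is a biautomatic structure. It maps onto
$G$, and is finite-to-one because its words for $g$ all have length $T(g)$. Lemmas
\ref{travel} and \ref{regular} supply the other two properties.

\subsection{The Fellow Traveler Property}

The main point is the following estimate.

\begin{lemma}\label{clock}
For $g\in G$ and $x\in X$, both $T(gx)$ and $T(xg)$ differ from $T(g)$ by at most $K+1$.
\end{lemma}

\begin{proof}
Since $X$ is closed under inversion, upper bounds suffice. Let $p$ be an optimal path
from $1$ to $g$, and let $q$ be any geodesic from $1$ to $gx$. Then $\ell(q)\le\ell(p)+1$.
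If $q$ has no long edge, then $T(gx)\le\ell(q)\le T(g)+1$.

Otherwise write $q=q_1fq_2$, where $f$ is the \emph{last} long edge, and let $C$ be its
coset. By Lemma \ref{close}(1), $p=p_1ep_2$, where $e$ lies in $C$ and its endpoints are
within $c$ of those of $f$. Every point of $C$ is within $\hd$-distance $1$ of $e_+$, so
\[
\ell(p_1)=\hd(1,e_+)-1\le\hd(1,C)\le\ell(p_1).
\]
The same holds for $q_1$, so $\ell(p_1)=\ell(q_1)$. (This property of relative geodesics
is familiar; compare \cite[Section 3]{HO}.)

Let $e'$ be the edge in $C$ from $e_-$ to $f_+$. The path $p_1e'q_2$ has the same length
and endpoints as $q$, so it is a geodesic. By $(*)$, $\tau(e')\le\tau(e)+K$. All edges of
$q_2$ are short, so $\tau(q_2)=\ell(q_2)\le\ell(p_2)+1\le\tau(p_2)+1$. Hence
\[
T(gx)\le\tau(p_1e'q_2)\le\tau(p)+K+1=T(g)+K+1.
\]
For $T(xg)$, take $q$ from $x^{-1}$ to $g$ and let $f$ be its first long edge. Measure
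distances from $g$, and use the path $q_1e'p_2$ with $e'$ running from $f_-$ to $e_+$.
\end{proof}

\begin{lemma}\label{travel}
If $p,q$ are optimal paths with $d(p_-,q_-)\le1$ and $d(p_+,q_+)\le1$, then their
spellings fellow travel with a uniform constant.
\end{lemma}

\begin{proof}
Write $p(t)$ and $q(t)$ for the spelled paths. A vertex $v$ of $p$ is reached at time
$T(p_-^{-1}v)$, and similarly for $q$. By Lemma \ref{clock}, vertices of $p$ and $q$
within $d$-distance $c$ of each other are reached at times differing by at most
$K'=(c+1)(K+1)$. In particular $|\tau(p)-\tau(q)|\le K'$.

The spelled paths move with bounded speed. So it is enough, given $t\le\tau(p)$, to find
$t'$ such that $|t-t'|$ and $d(p(t),q(t'))$ are bounded. If a vertex of $p$ is reached at
time $t$, Lemma \ref{close}(2) provides $t'$. Otherwise $t$ falls inside the spelling of
a long edge $e$. Let $f$ be the edge of $q$ given by Lemma \ref{close}(1). The spellings
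of $e$ and $f$ begin at times differing by at most $K'$, and $(*)$ provides $t'$.
\end{proof}

\subsection{Regularity}

The \emph{type} of an optimal word $u$ consists of the function
\[
B\to\Z^2,\qquad b\mapsto\mu(\bar ub)-\mu(\bar u),
\]
together with the index $i$, if any, such that $u$ ends in a letter from
$H_i\setminus\{1\}$. By Lemma \ref{clock} there are finitely many types.

We also divide $S$ into \emph{classes}. Each letter $s$ with $|s|\le3c$ forms its own
class. Two other letters $h,h'$ are in the same class if they come from the same $H_i$
and
\begin{equation}\label{class}
\tau(aha')-\tau(h)=\tau(ah'a')-\tau(h')\qquad\text{for all }a,a'\in B_i.
\end{equation}
All the letters in \eqref{class} are long. So by Lemma \ref{difference} there are
finitely many classes, and each has regular spelling.

\begin{lemma}\label{regular}
\begin{enumerate}
\item[(a)] Optimal words of the same type have the same cone.
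\item[(b)] Replacing a letter of an optimal word by another in its class gives an optimal
word.
\end{enumerate}
Consequently $L$ is regular.
\end{lemma}

\begin{proof}
Call a word \emph{reduced} if no two consecutive letters come from the same
$H_i\setminus\{1\}$. Optimal words are reduced. If a reduced word is not optimal, then
its shortest non-optimal prefix labels a $2$-path. Indeed, this path is a geodesic
followed by one edge. If that edge shared a coset with an earlier edge $e$, the geodesic
would end in that coset. Then $e$ would be the last edge of the geodesic, and the word
would not be reduced. So Lemma \ref{close} applies to such prefixes.

(a) Let $u,u'$ be optimal words of the same type, and suppose that $uv$ is optimal and
$u'v$ is not. The word $u'v$ is reduced. By shortening $v$, we may assume that all its
proper prefixes are optimal. By Lemma \ref{close}(2), an optimal path from $1$ to
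$\bar u'\bar v$ passes through $\bar u'b$ for some $b\in B$. Thus
\[
\mu(\bar u'b)+\mu(b^{-1}\bar v)<\mu(\bar u')+\kappa(v).
\]
Since the types agree, the same inequality holds with $u$ in place of $u'$. This
contradicts the optimality of $uv$.

(b) Let $h\ne h'$ be in one class, and suppose that $uhv$ is optimal and $uh'v$ is not.
Again $uh'v$ is reduced, and by shortening $v$ we may assume that its proper prefixes
are optimal. By Lemma \ref{close}(1), an optimal word with the same value has the form
$u_1(ah'a')v_1$, where $a,a'\in B_i$, $\bar u_1a=\bar u$ and $a'\bar v_1=\bar v$. The
word $u_1(aha')v_1$ then has the same value as $uhv$, and \eqref{class} gives
\[
\kappa(uhv)-\kappa\bigl(u_1(aha')v_1\bigr)
=\kappa(uh'v)-\kappa\bigl(u_1(ah'a')v_1\bigr)>0 .
\]
This contradicts the optimality of $uhv$.

Non-optimal words have empty cones, so Lemma \ref{test} shows that $L$ is regular.
\end{proof}

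This proves Theorem \ref{two}.

\part{Central Extensions}

\section{The Minimizing Section}

Let $\pi\colon E\to G$ be as in Theorem \ref{three}, with kernel $A$ written
multiplicatively. Until the end of the proof of Theorem \ref{three} we assume that
$A\cong\Z^r$. Order $A$ coordinatewise, and order each fiber of $\pi$ by setting
$y\le y'$ if $y^{-1}y'\ge1$. Infima in a fiber are taken coordinatewise, and they are
preserved by multiplication on either side.

For each $i$ choose a homomorphic section $h\mapsto\tilde h$ over $H_i$. For $x\in X$
choose lifts $\tilde x$, with inverse letters receiving inverse lifts. For $w\in S^*$,
let $\tilde w\in E$ be the product of the lifts of its letters. Call $w$ \emph{closed}
if $\bar w=1$. In that case $\tilde w$ lies in $A$, and so is unchanged by cyclic
permutation of $w$.

The next proof cuts a loop where it backtracks, as in \cite[Section 6]{Re}.

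\begin{lemma}\label{finite}
For each $N$, the closed words $w$ of length at most $N$ have only finitely many lifts
$\tilde w$.
\end{lemma}

\begin{proof}
We use induction on $N$. By \eqref{loop}, only finitely many of these words do not
backtrack. If $w$ backtracks, then it has a cyclic permutation $huh'v$, where $h,h'$ are
letters from one $H_i$ and $a=\bar u\in H_i$. The words $u(a^{-1})$ and $(hah')v$, with
a trivial letter omitted, are closed and shorter than $w$. The section over $H_i$ is a
homomorphism, so the product of their lifts is $\tilde w$.
\end{proof}

Choose $z\in A$ such that $z\ge\tilde w$ for every closed word $w$ of length at most
$2k$. In particular $z\ge1$. Let $Z$ be the finite set
$\{\zeta\in A:z^{-1}\le\zeta\le z\}$. Define the \emph{weight} of $w\in S^*$ to be
$[w]=\tilde wz^{\ell(w)}$, and put
\[
\rho(g)=\inf\{[w]:\bar w=g\}.
\]

\begin{lemma}\label{section}
This infimum exists, $\rho(1)=1$, and the following hold.
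\begin{enumerate}
\item For $g\in G$ and $s\in S$, we have $\rho(gs)\in\rho(g)\tilde sZ$ and
$\rho(sg)\in\tilde s\rho(g)Z$.
\item If $uv$ is a geodesic word, then
$\rho(\bar u\bar v)=\inf_{b\in B}\rho(\bar ub)\rho(b^{-1}\bar v)$.
\item There are functions $\theta_i\colon G\times G\to A$ such that
\[
\rho(\bar uh\bar v)=\rho(\bar u)\,\tilde h\,\rho(\bar v)\,\theta_i(\bar u,\bar v)
\]
whenever $uhv$ is a geodesic word and $h$ is a long letter from $H_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a non-geodesic word of length at most $k$, and let $u'$ be a geodesic with
the same value. Then $\tilde u'\tilde u^{-1}\le z$ and $\ell(u')<\ell(u)$, so
$[u']\le[u]$. By such replacements, any word can be shortened to a $k$-local geodesic
without increasing its weight. So the infimum may be taken over $k$-local geodesics,
which are $\lambda$-paths by Lemma \ref{local}. Those with value $g$ have bounded
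length, and hence have finitely many weights by Lemma \ref{finite}. Thus $\rho(g)$
exists. A closed $k$-local geodesic has length at most $\lambda\le k$ and so is empty.
Hence $\rho(1)=1$.

The definition gives $\rho(gg')\le\rho(g)\rho(g')$ and $\rho(s)\le\tilde sz$. Therefore
$\rho(gs)\le\rho(g)\tilde sz$ and $\rho(g)\le\rho(gs)\tilde s^{-1}z$. The same holds on
the left, which proves (1).

By Lemma \ref{close}(2), every $\lambda$-path from $1$ to $\bar u\bar v$ passes through
$\bar uB$. This gives $\ge$ in (2), and submultiplicativity gives $\le$.

In the same way, Lemma \ref{close}(1) gives, in the setting of (3),
\[
\rho(\bar uh\bar v)=\inf_{a,a'\in B_i}
\rho(\bar ua^{-1})\;\tilde a\tilde h\tilde a'z\;\rho(a'^{-1}\bar v).
\]
Here $\rho(\bar ua^{-1})\tilde a$ differs from $\rho(\bar u)$, and
$\tilde a'\rho(a'^{-1}\bar v)$ differs from $\rho(\bar v)$, by elements of $A$ that do
not depend on $h$. Moving these central factors to the right proves (3).
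\end{proof}

\section{Proof of Theorems 3 and 1}

We decorate optimal words so that they follow $\rho$. Give the letter
$(s,\zeta)\in S\times Z$ the \emph{$E$-value} $\tilde s\zeta$. A word $w$ over
$S\times Z$ has an underlying word over $S$, whose value in $G$ we still write $\bar w$.
Let $P'$ be the set of words over $S\times Z$ whose underlying word is optimal and whose
prefixes all have $E$-value in $\rho(G)$. By Lemma \ref{section}(1), each optimal word
underlies exactly one word of $P'$.

If $\spell(s)=y_1\cdots y_t$, spell $(s,\zeta)$ as $(y_1,\zeta)(y_2,1)\cdots(y_t,1)$.
A letter $(y,\zeta)\in Y\times Z$ has $E$-value $\tilde y\zeta$, where letters of $Y_i$
are lifted by the section over $H_i$. Thus spelling preserves $E$-values. Let $L'$ be the
spelling of $P'$. It maps finite-to-one onto $\rho(G)$, and forgetting the decorations
takes it to $L$.

\begin{lemma}\label{regular2}
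$L'$ is regular.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma \ref{test} for $P'$.

(a) Words outside $P'$ have empty cones. For $u\in P'$, record the type of the underlying
word and the function $b\mapsto\rho(\bar u)^{-1}\rho(\bar ub)$ on $B$. By Lemma
\ref{section}(1) there are finitely many records. Suppose that $u,u'\in P'$ have the same
record and $uv\in P'$. The word underlying $u'v$ is optimal by Lemma \ref{regular}(a).
For each prefix $v_0$ of $v$, Lemma \ref{section}(2) then gives
\[
\rho(\bar u')^{-1}\rho(\bar u'\bar v_0)=\rho(\bar u)^{-1}\rho(\bar u\bar v_0).
\]
The right side is the $E$-value of $v_0$. Hence $u'v\in P'$, so the record determines
the cone.

(b) Put $(h,\zeta)$ and $(h',\zeta)$ in one class when $h$ and $h'$ are in one class.
These classes are finite in number and have regular spellings. Let $h\ne h'$ be letters
from $H_i$ in one class, and suppose that $u(h,\zeta)v\in P'$. The word underlying
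$u(h',\zeta)v$ is optimal by Lemma \ref{regular}(b). Let $v_0$ be a prefix of $v$,
possibly empty, with $E$-value $y$. Then $u(h,\zeta)v_0$ has $E$-value
$\rho(\bar u)\tilde h\zeta y$. By Lemma \ref{section}(3), this lies in $\rho(G)$ exactly
when
\[
\zeta y=\rho(\bar v_0)\,\theta_i(\bar u,\bar v_0).
\]
The condition for $h'$ is the same, so $u(h',\zeta)v\in P'$.
\end{proof}

\begin{lemma}\label{travel2}
Take two paths in $E$ labelled by words of $L'$. Suppose that their initial points are
within $R$ in $E$, and that the projections of their terminal points are within $R$ in
$G$. Then they fellow travel and have boundedly different lengths, with constants
depending only on $R$.
\end{lemma}

\begin{proof}
The statement about lengths follows from Lemma \ref{clock}. A prefix of a word of $L'$
has $E$-value $\rho(g)$, or $\rho(g)\tilde a\zeta$ with $a\in H_i$ and $\zeta\in Z$. By
Lemma \ref{section}(1), this value lies in $\rho(G)ZZ$.

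Translate the paths so that they start at $1$ and $y$, where $y$ ranges over a finite
set. At any time they are at points of $\rho(g_1)ZZ$ and $y\rho(g_2)ZZ$ for some
$g_1,g_2\in G$. Their projections fellow travel, so $g_1=\pi(y)g_2b$ with $|b|$ bounded.
Write $\pi(y)$ and $b$ as words of bounded length over $X$, and apply Lemma
\ref{section}(1) once for each letter. This shows that $(y\rho(g_2))^{-1}\rho(g_1)$ lies
in a finite set depending only on $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
First let $A\cong\Z^r$. Let $L_A$ be its standard biautomatic structure, consisting of
the words $a_1^{m_1}\cdots a_r^{m_r}$ in a basis. The language $L'L_A$ is regular and
maps finite-to-one onto $\rho(G)A=E$.

Consider paths labelled $w_1v_1$ and $w_2v_2$, with $w_j\in L'$ and $v_j\in L_A$, whose
initial points are within $1$ and whose terminal points are within $1$. By Lemma
\ref{travel2}, the parts labelled $w_1$ and $w_2$ fellow travel. They end at boundedly
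different times, at points $y_1,y_2$ a bounded distance apart. Since $A$ is central,
\[
\bigl(y_1v_1(t)\bigr)^{-1}y_2v_2(t)=(y_1^{-1}y_2)\,v_1(t)^{-1}v_2(t).
\]
Taking $t$ large shows that $\bar v_1^{-1}\bar v_2$ lies in a fixed finite subset of
$A$. So $v_1$ and $v_2$ fellow travel in $A$, and the displayed element is bounded for
all $t$. Thus the two whole paths fellow travel, and $L'L_A$ is a biautomatic structure
on $E$.

For general $A$, let $F$ be its torsion subgroup, which is finite. By the case just
treated, $E/F$ has a biautomatic structure. Replace each letter of each word by a lift
to $E$ in all possible ways, and append an arbitrary letter from $F$. The resulting
language is regular and maps finite-to-one onto $E$. Its paths fellow travel because
their projections do and $F$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
A geometrically finite group is finitely generated. It has finitely many conjugacy
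classes of maximal parabolic subgroups, and these are finitely generated and virtually
abelian \cite{B1}. It is hyperbolic, with bounded coset penetration, relative to
representatives $H_1,\dots,H_n$ of these classes \cite{F,B2,O}. Finitely generated
virtually abelian groups are biautomatic \cite[Section 4.2]{E}. The class of the
extension vanishes on each $H_i$, so the extension splits over $H_i$. Theorem
\ref{three} now applies.
\end{proof}

\end{document}
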